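# A likelihood-ratio proof that displacement convexity of entropy tensorises on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gozlan, Roberto, Samson and Tetali proved that displacement convexity of entropy along binomial interpolations passes to Cartesian products of graphs. Their proof counts geodesics, disintegrates the interpolating measure, and represents its conditional laws as mixtures. We give a self-contained proof of the full theorem without these three steps. It compares the interpolating measure with a single random product measure, through a ratio whose mean is at most 1.

## 1. The theorem

All graphs are finite, connected and undirected, with graph distance $d$. Relative entropy is $H(\nu|\mu)=\sum_z\nu(z)\log\frac{\nu(z)}{\mu(z)}\in[0,\infty]$. We use the convention $0\cdot\infty=0$.

For vertices $x,y$ and $t\in[0,1]$, choose a geodesic $\gamma=(\gamma_0,\dots,\gamma_{d(x,y)})$ from $x$ to $y$ uniformly at random. Let $N\sim\mathrm{Bin}(d(x,y),t)$ be independent of $\gamma$, and let $\nu_t^{x,y}$ be the law of $\gamma_N$. A coupling $\pi$ defines an interpolation between its two marginals:
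$$\nu_t^\pi=\sum_{x,y}\pi(x,y)\,\nu_t^{x,y}.$$

For $(X,Y)\sim\pi$ and $D=d(X,Y)$, define the costs
$$c(\pi)=\mathbb E\big[\mathbb E[D\mid X]^2\big]+\mathbb E\big[\mathbb E[D\mid Y]^2\big],\qquad j(\pi)=(\mathbb E D)^2 .$$
On a Cartesian product $G=G_1\square\cdots\square G_n$, define $c_i(\pi)$ and $j_i(\pi)$ by the same formulas with $D_i=d_i(X_i,Y_i)$ in place of $D$. In the notation of [1],
$$c=I_2+\bar I_2,\qquad \sum_i c_i=I_2^{(n)}+\bar I_2^{(n)},\qquad j=J_2,\qquad \sum_i j_i=J_2^{(n)}.$$

**Theorem.** *For $1\le i\le n$, let $\mu_i$ be a probability measure on $G_i$ and let $C_i\ge0$. Suppose that any two probability measures $a,b$ on $G_i$ have a coupling $\sigma$ such that, for all $t\in[0,1]$,*
$$H(\nu_t^\sigma|\mu_i)\le(1-t)H(a|\mu_i)+tH(b|\mu_i)-t(1-t)\,C_i\,c(\sigma).\tag{1}$$
*Let $\mu=\mu_1\otimes\cdots\otimes\mu_n$. Then any two probability measures $\nu_0,\nu_1$ on $G$ have a coupling $\pi$ such that, for all $t\in[0,1]$,*
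$$H(\nu_t^\pi|\mu)\le(1-t)H(\nu_0|\mu)+tH(\nu_1|\mu)-t(1-t)\sum_{i=1}^n C_i\,c_i(\pi).\tag{2}$$
*The same statement holds with $j,j_i$ in place of $c,c_i$.*

Replacing each $C_i$ in (2) by $\min_kC_k$ gives the main theorem of [1] (Theorems 1.5 and 4.6 of the arXiv version), including its $J_2$ variant. One coupling serves for all $t$, and nothing is assumed about supports.

## 2. Previous work and what is new

The only earlier proof of this theorem that I know is the one in [1]. It uses the sequential coupling of Knothe [4] and Rosenblatt [9], as in Marton's method [7], and has four further parts.

* **(a)** The measures $\nu_t^{x,y}$ factorise, by counting geodesics and an identity between binomial coefficients (Lemma 2.10).
* **(b)** The cost is bounded by Jensen's inequality (Proposition 3.8).
* **(c)** The measure $\nu_t^\pi$ is disintegrated. Each conditional law is identified as a mixture of one-coordinate interpolations, with explicit weights depending on $t$ and on three strings of vertices.
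* **(d)** The chain rule is applied to $\nu_t^\pi$, convexity of relative entropy is applied to each mixture, and the weights are summed out.

Later results on products by Hillion [3], Samson [10], and Rapaport and Samson [8] concern particular $W_1$-geodesics and do not start from the bare hypothesis (1). Liu, Courtade, Cuff and Verdú [6] discuss tensorisation of reverse Brascamp–Lieb inequalities for general channels. That setting corresponds to one fixed $t$ and no weak cost.

**The new step replaces (c) and (d), which make up most of the proof in [1].** Those parts deal with the following difficulty. For Knothe's map on $\mathbb R^n$, the first coordinates of an interpolated point $Z$ determine those of its endpoints. The density of the interpolation at $Z$ therefore equals the product $q(Z)$ of the densities of the one-coordinate interpolations. On a graph, $Z$ does not determine its endpoints, and this identity fails. We observe that it survives as an inequality in the mean:
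$$\mathbb E\,\frac{\nu_t^\pi(Z)}{q(Z)}\le1 .$$
This is display (6) below, and it is all that the theorem needs.

The saving does not come from notation. Even in information-theoretic shorthand, the earlier argument must condition $Z_i$ on $Z_{<i}$, enlarge the conditioning by convexity, and check a conditional independence in order to remove $Z_{<i}$ again. Our proof never conditions on any coordinate of $Z$ and uses no property of entropy beyond its definition. Its only analytic inputs are $\log r\le r-1$ and $(\mathbb EW)^2\le\mathbb EW^2$.

We also replace the computation in (a) by a bijection. The coupling and the idea of (b) are kept from [1]. I claim no novelty for retaining the separate constants $C_i$, which the earlier proof also allows.

**Sources of the ideas.** The timed geodesics in Step 1 are the bridges of Léonard's slowed-down random walk [5]. The fact that a product of successive likelihood ratios has mean at most 1 is classical [12]. Deducing displacement convexity from a bound on the mean of a ratio appears in [2, Theorem 9] and, along a Knothe coupling, in Slomka's paper [11]. Those papers treat deterministic midpoint-type maps on lattices, and their one-dimensional input is itself a ratio bound, which is stronger than an entropy inequality. Our ratio is a different one, and its bound needs no hypothesis on the factors.

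## 3. Proof

### Step 1. Interpolations between points factorise

We claim that, for $x,y\in G$,
$$\nu_t^{x,y}=\nu_t^{x_1,y_1}\otimes\cdots\otimes\nu_t^{x_n,y_n}.\tag{3}$$

In any graph, a *timed geodesic* from $x$ to $y$ is a geodesic together with times $0<s_1<\dots<s_m<1$ at which its $m=d(x,y)$ steps are taken. Give the set $T(x,y)$ of timed geodesics the product of counting measure and Lebesgue measure. (For $m=0$ it is one point of mass 1.) Under the normalised measure, the geodesic is uniform, and the times form an independent sorted sample of $m$ uniform variables. So the position at time $t$ has law $\nu_t^{x,y}$.

In $G$, each step moves exactly one coordinate, and a path is a geodesic exactly when every coordinate follows a geodesic. Split a timed geodesic into its coordinates, each keeping the times of its own steps. This is a bijection from $T(x,y)$ onto $\prod_iT(x_i,y_i)$ minus the null set where two times coincide. Its inverse performs all the steps in chronological order.

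The bijection preserves measure, because for each fixed geodesic it only permutes the time variables. The uniform law on a product is the product of the uniform laws, and (3) follows.

### Step 2. The coupling and its cost

For each $i$ and each pair of prefixes $(x_{<i},y_{<i})$, define:

* $a_i$, the law of the $i$-th coordinate under $\nu_0$, given $x_{<i}$;
* $b_i$, the law of the $i$-th coordinate under $\nu_1$, given $y_{<i}$;
* $\sigma_i$, a coupling of $a_i$ and $b_i$ satisfying (1), written as $\sigma_i(u,v)=a_i(u)p_i(u,v)$ with $p_i$ a Markov kernel.

Conditional laws given null events are arbitrary probability measures. We suppress the dependence on the prefixes.

For $i=1,\dots,n$ in turn, draw $(X_i,Y_i)$ from $\sigma_i$, using the prefixes already drawn. Let $\mathcal F_i$ be the $\sigma$-field generated by the first $i$ pairs. Then $a_i,b_i,\sigma_i,p_i$ are $\mathcal F_{i-1}$-measurable. The law of $(X,Y)$ does not depend on $t$, and equals
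$$\pi(x,y)=\prod_i\sigma_i(x_i,y_i)=\nu_0(x)\prod_ip_i(x_i,y_i).$$

Summing over $y_n,y_{n-1},\dots$ in this order shows that $X\sim\nu_0$, and that $Y_i$ has law $p_i(X_i,\cdot)$ given $(X,Y_{<i})$. Hence
$$\mathbb E\big[\mathbb E[D_i\mid X]^2\big]\le\mathbb E\big[\mathbb E[D_i\mid X,Y_{<i}]^2\big]=\mathbb E\sum_ua_i(u)\Big(\sum_vd_i(u,v)\,p_i(u,v)\Big)^2 .$$
The sum over $u$ is the first term of $c(\sigma_i)$. Exchanging the roles of $X$ and $Y$ gives $Y\sim\nu_1$ and the same bound for the second term. Likewise, $(\mathbb ED_i)^2\le\mathbb E\big[\mathbb E[D_i\mid\mathcal F_{i-1}]^2\big]$. Thus $\pi$ couples $\nu_0$ and $\nu_1$, and
$$c_i(\pi)\le\mathbb E\,c(\sigma_i),\qquad j_i(\pi)\le\mathbb E\,j(\sigma_i).\tag{4}$$

### Step 3. The likelihood ratio

Fix $t$. We show that
$$H(\nu_t^\pi|\mu)\le\sum_i\mathbb E\,H(\nu_t^{\sigma_i}|\mu_i),\qquad\text{with equality if }t\in\{0,1\}.\tag{5}$$

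Consider the random probability measures
$$k_i=\nu_t^{X_i,Y_i},\qquad q_i=\nu_t^{\sigma_i}=\mathbb E[k_i\mid\mathcal F_{i-1}],\qquad q=q_1\otimes\cdots\otimes q_n .$$
Given $(X,Y)$, draw $Z$ from $k_1\otimes\cdots\otimes k_n$. By (3), $Z$ has law $\nu_t^\pi$. Given $\mathcal F_{i-1}$, the coordinate $Z_i$ has law $q_i$. In particular, the ratio
$$R=\nu_t^\pi(Z)/q(Z)$$
is almost surely positive and finite. With the convention $0/0=0$,
$$\mathbb ER=\sum_z\nu_t^\pi(z)\;\mathbb E\prod_{i=1}^n\frac{k_i(z_i)}{q_i(z_i)}\;\le\;\sum_z\nu_t^\pi(z)=1.\tag{6}$$
Indeed, for fixed $z$, the $i$-th factor is nonnegative and $\mathcal F_i$-measurable, and its conditional mean given $\mathcal F_{i-1}$ is $\mathbf 1\{q_i(z_i)>0\}\le1$. So the factors can be removed one by one, from last to first.

By the definition of relative entropy,
$$H(\nu_t^\pi|\mu)=\mathbb E\log\Big(R\,\prod_i\frac{q_i(Z_i)}{\mu_i(Z_i)}\Big)=\mathbb E\log R+\sum_i\mathbb E\,H(q_i|\mu_i).$$
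The probability space is finite and no term equals $-\infty$, so this also holds when an entropy is infinite.

By (6), $\mathbb E\log R\le\mathbb ER-1\le0$. If $t=0$, then $Z=X$ and $q(Z)=\prod_ia_i(X_i)=\nu_0(X)$, so $R=1$. In the same way $R=1$ if $t=1$. This proves (5).

### Conclusion

Apply (1) to $\sigma_i$, take expectations, and sum over $i$:
$$\sum_i\mathbb EH(\nu_t^{\sigma_i}|\mu_i)\le(1-t)\sum_i\mathbb EH(a_i|\mu_i)+t\sum_i\mathbb EH(b_i|\mu_i)-t(1-t)\sum_iC_i\,\mathbb E\,c(\sigma_i).$$
By (5), the left side is at least $H(\nu_t^\pi|\mu)$, and the first two sums on the right equal $H(\nu_0|\mu)$ and $H(\nu_1|\mu)$. By (4), the last sum is at least $\sum_iC_i\,c_i(\pi)$. This is (2). The same lines, with $j$ in place of $c$, prove the variant. $\qquad\blacksquare$

## 4. The hypercube

For completeness, we recall the one-factor computation of [1, Section 4.1], which gives that paper's main application. It is not new and was not used above.

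On a complete graph with reference measure $\mu$, every coupling $\sigma$ of $a$ and $b$ gives $\nu_t^\sigma=(1-t)a+tb$. Choose a maximal coupling, that is, one with $\sigma(v,v)=\min(a(v),b(v))$ for all $v$. Summing over the vertices where $a+b>0$, we get
$$c(\sigma)=\sum\frac{(a-b)^2}{\max(a,b)},\qquad 4j(\sigma)=\Big(\sum|a-b|\Big)^2.$$

We may assume $a,b\ll\mu$, since otherwise (1) is trivial. Then $F(t)=H(\nu_t^\sigma|\mu)$ is continuous on $[0,1]$, and on $(0,1)$
$$F''(t)=\sum\frac{(a-b)^2}{(1-t)a+tb}.$$
This is at least $c(\sigma)$ term by term, and at least $4j(\sigma)$ by Cauchy–Schwarz. So (1) holds with constant $1/2$ for $c$ and constant $2$ for $j$.

The theorem now gives (2) with these constants for every product measure on a product of complete graphs. For $\{0,1\}^n$ this is [1, Corollary 4.8].
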